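\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\esh}{\mathrm{esh}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ybox}{\boxtimes}

\title{Real Schubert curves in the orthogonal Grassmannian\\ via colliding roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gillespie, Levinson and Purbhoo showed that the real locus of a Schubert curve in $\OG(n,\mathbb{C}^{2n+1})$ covers $\RP^1$, with monodromy given by shifted jeu de taquin and evacuation-shuffling. We give a short proof, starting from the reality and transversality theorem for osculating flags and the classical theory of shifted tableaux. We let consecutive roots of the Wronskian collide and record the Schubert conditions that appear. The intermediate value theorem then forces these conditions to obey the local rule for jeu de taquin. The proof needs no asymptotics of Pl\"ucker coordinates, no comparison with type A tableaux, and no moduli of stable curves.
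\end{abstract}

\section{Introduction}

A \emph{Schubert curve} is the solution set of a Schubert problem that is one condition short of being finite, and whose flags osculate a rational normal curve at real points. In type B the setting is as follows. Let $V$ be the space of complex polynomials of degree at most $2n$. Give it the symmetric form for which $\langle z^a,z^b\rangle$ is $(-1)^a a!\,b!$ if $a+b=2n$, and $0$ otherwise. The orthogonal Grassmannian $\OG$ of isotropic $n$-planes in $V$ has dimension $N=n(n+1)/2$.

For $p\in\PP^1$, let $F^e(p)\subset V$ consist of the polynomials vanishing to order at least $e$ at $p$. (At $\infty$, this means having degree at most $2n-e$.) These subspaces form an orthogonal flag. It defines a Schubert variety $\Omega_\sigma(p)\subset\OG$ of codimension $|\sigma|$ for each strict partition $\sigma$ inside the staircase $\delta=(n,n-1,\dots,1)$. A \newword{type B Schubert curve} is an intersection
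\begin{equation}\label{eqn:curve}
S=\Omega_{\sigma^1}(p_1)\cap\dots\cap\Omega_{\sigma^r}(p_r),
\qquad \sum_i|\sigma^i|=N-1,
\end{equation}
where $p_1,\dots,p_r\in\RP^1$ are distinct.

In type A, Mukhin, Tarasov and Varchenko \cite{MTV} proved that the zero-dimensional intersections of this kind are real and transverse. Purbhoo \cite{PurA} and Speyer \cite{Speyer} described their monodromy by tableaux, and Levinson \cite{Levinson} treated curves. Purbhoo carried the zero-dimensional theory over to $\OG$ \cite{PurOG,PurB}. Building on this, Gillespie, Levinson and Purbhoo \cite{GLP} determined the real topology of the curves \eqref{eqn:curve}. This paper gives a simpler proof of their theorem.

\subsection{Main result}

Write $\LR(\sigma^1,\dots,\sigma^r)$ for the set of chains of shifted Littlewood--Richardson tableaux that fill $\delta$ and have contents $\sigma^1,\dots,\sigma^r$. Jeu de taquin $\sh$ moves a single box inward past a tableau of the chain, and evacuation-shuffling $\esh$ moves it outward. Both are recalled in Section~\ref{sec:tableaux}. To pass several tableaux, we apply them to one tableau at a time.

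\begin{thm}\label{thm:main}
Let $S$ be the curve \eqref{eqn:curve}, with $0=p_1<\dots<p_r=\infty$. There is a morphism $S\to\PP^1$ whose restriction $S(\RR)\to\RP^1$ is a smooth covering map. There are canonical bijections from its fibers over $0$ and $\infty$ to
\[
\LR(\sigma^1,\square,\sigma^2,\dots,\sigma^r)
\qquad\text{and}\qquad
\LR(\sigma^1,\dots,\sigma^{r-1},\square,\sigma^r),
\]
respectively. Transport from $0$ to $\infty$ over $\RR_+$ is $\esh$, and transport from $\infty$ to $0$ over $\RR_-$ is $\sh$. Hence the monodromy is $\omega=\sh\circ\esh$.
\end{thm}

The case $r=3$ is \cite[Theorem 1.1]{GLP}, and the general case appears in \cite[Section 3]{GLP}. The later sections of that paper study $\esh$ combinatorially, through local algorithms and K-theory. We do not revisit them.

The proof in \cite{GLP} rests on a theorem that labels the real fibers of the Wronski map by tableaux and says how the labels change as roots move or collide. That theorem is first proved in type A, by computing leading terms of Pl\"ucker coordinates over Puiseux series \cite{PurA}. It is then transferred to $\OG$ through symmetrical tableaux \cite{PurB}. A second route, indicated in \cite[Remark 1.2]{GLP}, is to rebuild in type B the flat families over $\overline{M}_{0,r}$ of \cite{Speyer,Levinson}.

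We use neither construction, and we prove what we need about labels directly in $\OG$. The key step is Proposition~\ref{prop:growth}. Two non-adjacent boxes correspond to two Schubert divisors that cross transversally, and if the jeu de taquin rule failed, a real path would get from one side of a divisor to the other without meeting it. Besides classical Schubert calculus and tableau theory, our inputs are the two statements of Theorem~\ref{thm:input}. Both are also used in \cite{GLP}, and neither concerns tableaux or monodromy.

Several ideas are borrowed. Reading a tableau from collisions of roots appears in \cite[proof of Theorem 4]{PurB}, as does the count that ends our proof of Theorem~\ref{thm:labels}; see also White \cite{White}. Our array of shapes is the shifted form of Speyer's cylindrical growth diagram \cite{Speyer}. The map to $\PP^1$ comes from \cite{Levinson,GLP}, and the Pieri argument in Lemma~\ref{lem:esh} is adapted from \cite{GLP}. What we add is the sign argument, and the observation that the whole proof then fits on one closed convex set of root configurations.

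\subsection{Outline}

Section~\ref{sec:tableaux} collects the facts we need about shifted tableaux. In Section~\ref{sec:geometry} we prove the covering property, derive the local rule, label the fibers, and compute the monodromy.

\section{Combinatorial background}\label{sec:tableaux}

All partitions are strict, lie inside $\delta$, and are drawn as shifted diagrams. The \newword{complement} $\sigma^c$ has as its parts the elements of $\{1,\dots,n\}$ that are not parts of $\sigma$. Two boxes are \newword{adjacent} if they share an edge. If $\nu/\mu$ has two boxes, then exactly one partition lies strictly between $\mu$ and $\nu$ when the boxes are adjacent, and exactly two do otherwise.

\subsection{Jeu de taquin as a local rule}

We regard a standard skew tableau as a chain of partitions growing by one box at a time. Let $T=(\kappa_a\subset\dots\subset\kappa_b)$ and $T'=(\kappa'_a\subset\dots\subset\kappa'_b)$ be standard tableaux such that each $\kappa_j$ is $\kappa'_j$ plus one box. Then $T'$ is the inward slide of $T$ into $\kappa_a/\kappa'_a$, vacating $\kappa_b/\kappa'_b$, if and only if
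\begin{equation}\label{eqn:local}
\kappa_{j-1}\neq\kappa'_{j}
\quad\text{whenever the two boxes of $\kappa_{j}/\kappa'_{j-1}$ are not adjacent.}
\end{equation}
This is Fomin's local rule (see \cite{TY}), and it just restates the definition of a slide. Going through the entries in increasing order, each entry trades places with the hole exactly when it is adjacent to it, and $\kappa_j/\kappa'_j$ is the position of the hole after step $j$. In particular, a slide of $T$ restricts to a (possibly trivial) slide of the subtableau $T_I$ formed by any interval $I$ of entries.

\subsection{Dual equivalence and chains of tableaux}

The \newword{rectification} of a tableau, obtained by sliding it inward to a straight shape, is independent of the order of the slides \cite{Sagan,Worley}. Two standard tableaux of the same shape are \newword{dual equivalent} if every sequence of slides takes them to tableaux of equal shape. Each class contains the standardization of exactly one Littlewood--Richardson tableau, whose content is the rectification shape of the class \cite{Haiman}. We therefore view $\LR(\sigma^1,\dots,\sigma^r)$ as the set of chains $(D_1,\dots,D_r)$ of dual equivalence classes whose shapes successively fill $\delta$, with $D_i$ of rectification shape $\sigma^i$. We use two classical facts.

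\begin{itemize}
\item[(A)] The standard tableaux of shape $\sigma$ form a single dual equivalence class. So do those of shape $\delta/\sigma^c$, and their rectification shape is $\sigma$ \cite{Haiman,Worley}.
\item[(B)] (Littlewood--Richardson rule \cite{Pragacz,Stembridge,Worley}.) If $\sum|\sigma^i|=N$, then the intersection number of the classes $[\Omega_{\sigma^1}],\dots,[\Omega_{\sigma^r}]$ is $|\LR(\sigma^1,\dots,\sigma^r)|$.
\end{itemize}

\subsection{Shuffling and evacuation-shuffling}

Write $\ybox\sqcup T$ for a standard tableau whose least entry is marked $\ybox$, and $T\sqcup\ybox$ for one whose greatest entry is marked. To compute $\sh(T,\ybox)$, slide $T$ outward into the marked box and mark the vacated box. To compute $\esh(\ybox,T)$:
\begin{enumerate}
\item Rectify $\ybox\sqcup T$.
\item Slide the unmarked entries inward into the marked box, and mark the vacated box, now as the greatest entry.
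\item Slide the result outward into the boxes vacated in step 1, in reverse order.
\end{enumerate}
Both operations descend to dual equivalence classes. We will recognize $\esh$ by the following property.

\begin{lemma}\label{lem:esh}
Suppose that $\ybox\sqcup T$ and $T'\sqcup\ybox$ are dual equivalent, and that $T$ and $T'$ have the same rectification shape $\beta$. Then $\esh(\ybox,T)=(T',\ybox)$, up to dual equivalence of $T'$.
\end{lemma}

\begin{proof}
Apply the slides of step 1 to both tableaux. They vacate the same boxes and give tableaux $U$ and $U'$ of the same straight shape $\nu$. Let $U''$ be the result of applying step 2 to $U$. In both $U'$ and $U''$ the unmarked entries have straight shape, which must be $\beta$. So both have the mark at $\nu/\beta$, and their unmarked parts are dual equivalent by (A). An outward slide moves the mark in the same way in both, and then performs the same slide on the two unmarked parts. Hence the marks still agree, and the unmarked parts are still dual equivalent, after step 3. That step takes $U'$ to $T'\sqcup\ybox$ and $U''$ to $\esh(\ybox,T)$.
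\end{proof}

\section{Geometry of real Schubert curves}\label{sec:geometry}

\subsection{Schubert varieties and the Wronski map}

Let $x\in\OG$ and $p\in\PP^1$. There is a unique strict partition $\sigma$ such that the orders of vanishing at $p$ of the nonzero polynomials in $x$ are $n+k$ for the parts $k$ of $\sigma$, and $n-k$ for the parts $k$ of $\sigma^c$. We call it the \newword{type} $\sigma(x,p)$ of $x$ at $p$. The points of a given type at $p$ form a Schubert cell, and $\Omega_\sigma(p)$ consists of the points whose type at $p$ contains $\sigma$.

The Wronskian of a basis of $x$ vanishes at $p$ to order $2|\sigma(x,p)|$. Its square root therefore has the divisor
\[
W(x)=\sum_{p\in\PP^1}|\sigma(x,p)|\cdot[p],
\]
of degree $N$. We identify the effective divisors of degree $N$ with $\PP^N$, and call the points of $W(x)$ the \newword{roots} of $x$.

\begin{thm}[{\cite[Theorems 3, 5 and 6]{PurOG}}]\label{thm:input}
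\leavevmode
\begin{enumerate}
\item[(i)] The map $W:\OG\to\PP^N$ is a finite flat morphism. In particular, it is open.
\item[(ii)] If $p_1,\dots,p_r\in\RP^1$ are distinct and $\sum|\sigma^i|=N$, then $\bigcap_i\Omega_{\sigma^i}(p_i)$ is finite and transverse, and all of its points are real.
\end{enumerate}
\end{thm}

Part (ii) is the theorem of \cite{MTV} restricted to $\OG$. Since $\deg W(x)=N$, each point of that intersection has type exactly $\sigma^i$ at $p_i$. Note also that by (ii), any $x$ whose roots are all real is a real point.

We need one local fact about Schubert varieties.

\begin{lemma}\label{lem:coordinates}
Let $\nu/\mu$ consist of one box or of two non-adjacent boxes, and let $x$ be a real point of type $\nu$ at $p\in\RP^1$. Then $\Omega_\mu(p)$ is smooth at $x$. Near $x$ it carries holomorphic functions $q_B$, one for each box $B$ of $\nu/\mu$, which are real at real points, have independent differentials, and satisfy
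\[
q_B(x')=0\iff B\in\sigma(x',p).
\]
\end{lemma}

\begin{proof}
Write $F^e=F^e(p)$. Each box $B$ raises a part from $k-1$ to $k$, for some $k\geq1$. Let $Q\subset\mathrm{SO}(V)$ be the stabilizer of the partial flag obtained by omitting $F^{n+k}$ and $(F^{n+k})^\perp$ for each $B$. If there are two boxes, their values of $k$ differ by at least $2$. The corresponding simple reflections thus commute, and each adds or removes its own box. By the Bruhat decomposition, the orbit $Qx$ consists of the points whose type lies between $\mu$ and $\nu$. It is therefore a smooth open subset of $\Omega_\mu(p)$.

Each $x'\in Qx$ induces a line $\ell_B(x')$ in $F^{n+k-1}/F^{n+k+1}$ if $k>1$, and an isotropic line $\ell_B(x')$ in $F^{n-1}/F^{n+2}$ if $k=1$. In either case such lines form a $\PP^1$, and $\ell_B(x')=F^{n+k}/F^{n+k+1}$ exactly when $B\in\sigma(x',p)$. The resulting map from $Qx$ to $\PP^1$ or $\PP^1\times\PP^1$ is defined over $\RR$. It is $Q$-equivariant and $Q$ is transitive on the target, so it is a submersion. Take $q_B$ to be $\ell_B$ followed by a real local coordinate centered at $F^{n+k}/F^{n+k+1}$.
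\end{proof}

\subsection{The covering map}

Let $S$ be any curve \eqref{eqn:curve}. Then $W$ maps $S$ into a line in $\PP^N$, and we obtain a morphism $t:S\to\PP^1$, defined over $\RR$, by writing
\[
W(x)=\sum_i|\sigma^i|\cdot[p_i]+[t(x)].
\]

\begin{lemma}\label{lem:cover}
We have $S(\RR)=t^{-1}(\RP^1)$. At each $x\in S(\RR)$, the curve $S$ is smooth and $t$ is unramified. Hence $S(\RR)\to\RP^1$ is a smooth covering map.

Moreover, if $t(x)=p_i$ and $\nu=\sigma(x,p_i)$, then any local equation $q$ of the smooth divisor $\Omega_\nu(p_i)\subset\Omega_{\sigma^i}(p_i)$ is a local coordinate on $S$ at $x$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem~\ref{thm:input}(ii). For the rest we may assume that $t(x)=p_i$, by adding an empty condition at $t(x)$ if necessary. Then $x$ has type $\sigma^j$ at $p_j$ for $j\neq i$, and its type $\nu$ at $p_i$ is $\sigma^i$ plus a box. The varieties $\Omega_\nu(p_i)$ and $\Omega_{\sigma^j}(p_j)$, $j\ne i$, meet transversally in the isolated point $x$. By Lemma~\ref{lem:coordinates}, $\Omega_{\sigma^i}(p_i)$ is smooth at $x$ and contains $\Omega_\nu(p_i)$ as a smooth divisor. So $S$ is a smooth curve at $x$, with local coordinate $q$.

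Take $q$ real. As $W$ is finite, $t$ is not constant near $x$, and after real changes of coordinates it has the form $q\mapsto\pm q^m$. If $m\geq2$, some nearby real values have non-real preimages, contrary to the first claim. Thus $m=1$. Finally, $S(\RR)$ is compact, so the local diffeomorphism $S(\RR)\to\RP^1$ is a covering.
\end{proof}

\subsection{Collisions and the local rule}

Identify $\RP^1$ with $\RR/\mathbb{Z}$ so that $0$, $\RR_+$, $\infty$ and $\RR_-$ correspond to $0$, $(0,\frac12)$, $\frac12$ and $(\frac12,1)$. Let
\[
C=\{\theta=(\theta_i)_{i\in\mathbb{Z}}\ :\ \theta_i\in\RR,\ \ \theta_i\leq\theta_{i+1},\ \ \theta_{i+N}=\theta_i+1\}.
\]
This is a convex set of dimension $N$, whose interior $C^\circ$ consists of the strictly increasing sequences. We view $\theta\in C$ as a configuration of $N$ roots on $\RP^1$, and call $W^{-1}([\theta_1]+\dots+[\theta_N])$ the fiber over $\theta$.

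\begin{definition}
A \newword{sheet} is a continuous map $y:C\to\OG$ such that $y(\theta)$ lies in the fiber over $\theta$ for every $\theta$.
\end{definition}

\begin{lemma}\label{lem:sheets}
The number of sheets is the number $g$ of standard tableaux of shape $\delta$. For every $\theta\in C$, each point of the fiber over $\theta$ is $y(\theta)$ for some sheet $y$.
\end{lemma}

\begin{proof}
The fiber over $\theta\in C^\circ$ is $\bigcap_{i=1}^N\Omega_\square(\theta_i)$. It has $g$ points, by Theorem~\ref{thm:input}(ii) and (B). Choose disjoint neighborhoods of these points. As $W$ is open, each nearby fiber meets all of them, and so meets each exactly once. The fibers thus form a covering of $C^\circ$, which is trivial by convexity.

Consider one of its $g$ sections. Small balls around any $\theta\in C$ meet $C^\circ$ in convex sets. The set of limit points of the section at $\theta$ is therefore a nested intersection of nonempty compact connected sets, so it is nonempty and connected. It lies in a finite fiber, so it is a single point. Hence the section extends uniquely to a sheet. By openness again, each point of the fiber over $\theta$ is a limit of points over $C^\circ$, and so lies on one of these sheets.
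\end{proof}

Fix a sheet $y$ and an interval of integers $I=[i,j]$ with $1\leq|I|\leq N$. Let $C_I$ be the face of $C$ on which $\theta_i=\dots=\theta_j$. On the dense convex subset of $C_I$ where $\theta_{i-1}<\theta_i$ and $\theta_j<\theta_{j+1}$, the type of $y(\theta)$ at $\theta_i$ has size $|I|$. The finitely many closed conditions $y(\theta)\in\Omega_\sigma(\theta_i)$ with $|\sigma|=|I|$ partition this connected set, so the type is constant there. We call it $\lambda_I=\lambda_I(y)$, and put $\lambda_\varnothing=\varnothing$. By continuity,
\begin{equation}\label{eqn:closure}
y(\theta)\in\Omega_{\lambda_I}(\theta_i)\qquad\text{for all }\theta\in C_I.
\end{equation}
In particular, $\lambda_I\subseteq\lambda_J$ whenever $I\subseteq J$.

\begin{proposition}[Local rule]\label{prop:growth}
If the two boxes of $\lambda_{[i,j]}/\lambda_{[i+1,j-1]}$ are not adjacent, then $\lambda_{[i,j-1]}\neq\lambda_{[i+1,j]}$.
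\end{proposition}

\begin{proof}
Put $\mu=\lambda_{[i+1,j-1]}$ and $\nu=\lambda_{[i,j]}$, and call the two boxes $A$ and $B$. As they are not adjacent, $\mu\neq\varnothing$. Suppose that $\lambda_{[i,j-1]}=\lambda_{[i+1,j]}=\mu+A$.

Start from a configuration in which $\theta_i=\dots=\theta_j=p$ and the other roots $s_1,\dots,s_m$ are simple. Decrease $\theta_i$ by $u$ and increase $\theta_j$ by $v$, for small $u,v\geq0$, and let $x(u,v)$ be the value of $y$ at the new configuration. This is a real point of $\Omega_\mu(p)$. Its type at $p$ is $\nu$ if $u=v=0$, is $\mu+A$ if exactly one of $u,v$ is zero, and is $\mu$ otherwise. With $q_A,q_B$ given by Lemma~\ref{lem:coordinates} at $x(0,0)$, we conclude that
\begin{equation}\label{eqn:nonzero}
q_B(x(u,v))\neq0\qquad\text{for all small }(u,v)\neq(0,0).
\end{equation}

The points $x(u,0)$ and $x(0,v)$ lie on the Schubert curve
\[
\Omega_{\mu+A}(p)\cap\Omega_\square(s_1)\cap\dots\cap\Omega_\square(s_m),
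\]
and $t$ takes the values $p-u$ and $p+v$ at them. Near $x(0,0)$, the function $q_B$ is a local equation for $\Omega_\nu(p)$ inside $\Omega_{\mu+A}(p)=\{q_A=0\}$. By Lemma~\ref{lem:cover}, both $t$ and $q_B$ are then local coordinates on the real curve at $x(0,0)$. So for small $\epsilon>0$, the signs of $q_B$ at $x(\epsilon,0)$ and $x(0,\epsilon)$ are opposite. It follows that $q_B(x(u,v))$ vanishes somewhere on the segment $u+v=\epsilon$, contradicting \eqref{eqn:nonzero}.
\end{proof}

Comparing with \eqref{eqn:local}, we see that wherever the shapes are defined,
\begin{equation}\label{eqn:slide}
(\lambda_{[i+1,j]})_{a\leq j\leq b}\ \text{ is the inward slide of }\ (\lambda_{[i,j]})_{a\leq j\leq b}\ \text{ into }\ \lambda_{[i,a]}/\lambda_{[i+1,a]}.
\end{equation}

\subsection{Tableau labels}

To a sheet $y$ we attach the standard tableau
\[
T(y)=(\varnothing\subset\lambda_{[1,1]}\subset\lambda_{[1,2]}\subset\dots\subset\lambda_{[1,N]}=\delta).
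\]

\begin{lemma}\label{lem:agree}
Let $I=J_0\subset J_1\subset\dots\subset J_m=[1,N]$ be nonempty intervals, each with one more element than the last. If two sheets have the same shapes $\lambda_{J_0},\dots,\lambda_{J_m}$, then they agree on $C_I$. Consequently, $y\mapsto T(y)$ is a bijection from sheets to standard tableaux of shape $\delta$.
\end{lemma}

\begin{proof}
The sheets agree on $C_{J_m}$, because $\Omega_\delta(p)$ is a single point. Suppose they agree on $C_{J_{k+1}}$, where $J_{k+1}=J_k\cup\{h\}$. Take $\theta\in C_{J_k}$ whose roots indexed by $J_k$ lie at $p$, with no further coincidences. Move $\theta_h$ to $p$, keeping the other roots fixed. By \eqref{eqn:closure}, both sheets lift the path of $\theta_h$ to the Schubert curve
\[
\Omega_{\lambda_{J_k}}(p)\ \cap\bigcap_{l\in[1,N]\setminus J_{k+1}}\Omega_\square(\theta_l).
\]
The two lifts end at the same point, so they coincide by Lemma~\ref{lem:cover}. Such $\theta$ are dense in $C_{J_k}$, so the sheets agree on $C_{J_k}$.

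Taking $J_k=[1,k+1]$, for which $C_I=C$, shows that $T(y)$ determines $y$. Bijectivity follows from the count in Lemma~\ref{lem:sheets}.
\end{proof}

Now let $p_1<\dots<p_r$ in $[0,1)$, let $\sum|\sigma^i|=N$, and put $X=\bigcap_i\Omega_{\sigma^i}(p_i)$. Cut $[1,N]$ into consecutive \newword{blocks} $I_1,\dots,I_r$ of sizes $|\sigma^1|,\dots,|\sigma^r|$, and define $\theta\in C$ by $\theta_h=p_i$ for $h\in I_i$. For $x\in X$, choose a sheet with $y(\theta)=x$. The \newword{label} of $x$ is the chain of dual equivalence classes of $T(y)_{I_1},\dots,T(y)_{I_r}$.

\begin{thm}\label{thm:labels}
The label of $x$ does not depend on the sheet, and labeling is a bijection $X\to\LR(\sigma^1,\dots,\sigma^r)$.
\end{thm}

\begin{proof}
Let $y$ be any sheet and $I=[a+1,b]$ a nonempty block. Applying \eqref{eqn:slide} for $i=1,\dots,a$ rectifies $T(y)_I$, through tableaux of outer shapes
\[
\lambda_{[1,b]}\supset\lambda_{[2,b]}\supset\dots\supset\lambda_{[a+1,b]}=\lambda_I.
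\]
So $\lambda_I$ is the rectification shape of $T(y)_I$. As $y(\theta)$ has type $\lambda_{I_i}$ at $p_i$, it lies in $X$ if and only if the chain of classes cut from $T(y)$ belongs to $\LR(\sigma^1,\dots,\sigma^r)$.

Suppose that $T(y')$ is obtained from $T(y)$ by replacing $T(y)_I$ with a dual equivalent tableau. The slides above are into the boxes $\lambda_{[i,a]}/\lambda_{[i+1,a]}$, which the local rule determines from $T(y)_{[1,a]}$. They are therefore the same for $y$ and $y'$, and by dual equivalence so are the outer shapes. Thus $y$ and $y'$ have the same shapes along
\[
[a+1,b]\subset[a,b]\subset\dots\subset[1,b]\subset[1,b+1]\subset\dots\subset[1,N].
\]
Since $\theta\in C_I$, Lemma~\ref{lem:agree} gives $y(\theta)=y'(\theta)$.

Every standard tableau of shape $\delta$ comes from a sheet, so we may change one block at a time. Hence $y(\theta)$ depends only on the chain of classes. This defines a map $\LR(\sigma^1,\dots,\sigma^r)\to X$, which is onto by Lemma~\ref{lem:sheets}. The two sets have the same size, by Theorem~\ref{thm:input}(ii) and (B). So the map is a bijection, and labeling is its inverse.
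\end{proof}

\begin{remark}
The labels involve no choices. They are also the labels used in \cite{GLP}: by \cite[Theorems 4 and 11]{PurB}, those too record the shapes that appear as the first $j$ roots move to $0$. Our proof does not depend on this comparison.
\end{remark}

\subsection{The monodromy operator}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:cover} gives the covering map.

\medskip\noindent\textbf{Fibers.}
For $p_i<t<p_{i+1}$, the fiber over $t$ is $S\cap\Omega_\square(t)$. Theorem~\ref{thm:labels} labels it by $\LR(\sigma^1,\dots,\sigma^i,\square,\sigma^{i+1},\dots,\sigma^r)$. The fiber over $p_i$ is the disjoint union of the intersections obtained by replacing $\sigma^i$ with a partition $\nu\supset\sigma^i$ having one more box. Theorem~\ref{thm:labels} labels each of these too.

Over $0$, the first class of a label is the unique class of shape $\nu$, by (A). We split it into the class of shape $\sigma^1$ and the box $\nu/\sigma^1$. Over $\infty$, the last class is the unique class of shape $\delta/\nu^c$. We split it into the box $(\sigma^r)^c/\nu^c$ and the class of shape $\delta/(\sigma^r)^c$. These splittings give the two bijections in the theorem.

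\medskip\noindent\textbf{Arcs over $\RR_+$.}
Take an arc of $S(\RR)$ over $[p_i,p_{i+1}]$, and let $\theta(t)\in C$ list the roots of its point over $t$, starting from $0$. Choose a sheet $y$ such that $y(\theta(t))$ lies on the arc for one interior value of $t$. By \eqref{eqn:closure}, $y(\theta(t))$ lies in $S$ for all $t\in[p_i,p_{i+1}]$. By uniqueness of lifts, it parametrizes the arc. Every label along the arc is therefore cut from the single tableau $T(y)$. So the label is constant on the interior, and at each endpoint the box merges with the neighboring block. At $0$ and $\infty$, the splittings above undo this merge.

Now consider two arcs that meet over $p_i$, where $1<i<r$. Represent their labels by $(\dots,\ybox,T,\dots)$ on the left and $(\dots,T',\ybox,\dots)$ on the right, with $T$ and $T'$ of rectification shape $\sigma^i$. Both merge to the label of the common endpoint. Thus $\ybox\sqcup T$ and $T'\sqcup\ybox$ are dual equivalent, and all the other classes agree. By Lemma~\ref{lem:esh}, crossing $p_i$ applies $\esh$.

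\medskip\noindent\textbf{Arcs over $\RR_-$.}
Let $\theta_1,\dots,\theta_{N-1}$ list the fixed roots, and let $\theta_N$ run from $\frac12$ to $1$, that is, from $\infty$ to $0$ through $\RR_-$. As before, any given arc is parametrized by a single sheet $y$. Its label over $\infty$ is cut from the chain $(\lambda_{[1,j]})_j$. At the other end we have $\theta_0=0$, so the list of roots starting from $0$ is $\theta_0,\dots,\theta_{N-1}$. Shifting all indices by one takes sheets to sheets, so the label over $0$ is cut from the chain $(\lambda_{[0,j]})_j$.

Put $a=|\sigma^1|$ and $b=N-1-|\sigma^r|$. In both chains, the classes for $\sigma^2,\dots,\sigma^{r-1}$ come from the range $a\leq j\leq b$. We have $\lambda_{[1,a]}=\sigma^1$, and applying (A) to the last class over $0$ gives $\lambda_{[0,b]}=(\sigma^r)^c$. So the marked box is $\lambda_{[0,a]}/\lambda_{[1,a]}$ over $0$, and $\lambda_{[0,b]}/\lambda_{[1,b]}$ over $\infty$. By \eqref{eqn:slide} with $i=0$, the label over $\infty$ is obtained from the label over $0$ by sliding the middle classes inward into the marked box and marking the vacated box. Transport from $\infty$ to $0$ is the inverse of this slide, which is $\sh$.

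\medskip
Going once around $\RP^1$ from $0$ now gives $\omega=\sh\circ\esh$.
\end{proof}

\end{document}
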